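# Capacity of Markov Receptor Channels Without Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract**—The capacity of a finite-state receptor whose transition rates are modulated by the input is an open problem posed by Thomas and Eckford. Exact values are known only when feedback is useless, which is not the case for typical cooperative receptors. We study the continuous-time channel without feedback and prove two general results. First, its capacity is the limit of finite convex programs, with an explicit rate of convergence. Second, rapidly switched i.i.d. inputs achieve capacity, and so yield a single-letter formula, if and only if the master equation is passive for an explicit supply rate. For mass-action receptors we derive from this criterion a necessary frequency test and a sufficient linear matrix inequality. For two equivalent binding sites with cooperative unbinding, the formula holds exactly when the cooperativity is not negative. Finally, we prove that it holds for the nine-state calmodulin model, whose capacity is about 202.1 nats per second. For calmodulin and for positively cooperative two-site receptors, feedback strictly increases the capacity.

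**Index Terms**—channel capacity, convex optimization, Markov channels, molecular communication, passivity, Poisson channel.

## I. Introduction

Cells sense their surroundings through receptor proteins. A receptor jumps among finitely many states, at rates that depend on a ligand concentration, a light intensity or a voltage. Taking this signal as the input and the state trajectory as the output gives a basic channel model of molecular communication [1]–[3].

The model extends the peak-limited Poisson channel, whose capacity was found by Kabanov [4]; see also [5]. That channel is best used by switching rapidly and independently between the two extreme intensities. A receptor, however, has memory. Its sensitivity depends on its state, which past inputs influence and which the encoder does not observe.

Thomas and Eckford [1] solved the two-state binding channel in discrete time. They posed the $n$-state problem, with the goal of an analogue of Kabanov's formula in continuous time. Independent two-state receptors are solved in [2], in the limit of small time steps. In [3], the rate of i.i.d. inputs is found for general mass-action receptors, and is shown to be the capacity when a single transition is sensitive to the input. The acetylcholine and calmodulin models of [3] have several sensitive transitions and are not covered by that result.

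All these exact results rest on one argument. The feedback capacity is single-letter [6], and it is shown to be attainable without feedback, as for the POST channels of [7]. A numerical example in [2] shows that this argument has limits: for two cooperative sites, feedback beats every i.i.d. input. The capacity without feedback was left undetermined there.

In this work, we give a converse that does not go through feedback. Rapid i.i.d. switching makes the output a Markov chain, and we use this chain as a test distribution. The resulting bound is the value of a deterministic control problem for the master equation. We prove that i.i.d. inputs are optimal exactly when no time-varying control beats a constant one in this problem. We then verify this property for cooperative receptors by constructing storage functions. We also show that the capacity of every channel in the model can be computed to any precision, whether or not the criterion holds.

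Several of our tools are established ones. Dual bounds with Markov and graph-based test distributions, and their evaluation by dynamic programming, are developed in [8], [9]. The necessity of our criterion is a Kuhn–Tucker argument, and the block bounds follow Gallager's treatment of indecomposable channels [10]. Storage functions are due to Willems [11], and their link with optimal steady-state operation is reviewed in [12]. Our frequency test is an instance of the $\pi$-test of periodic control [13].

Section II introduces the model, and Section III states the results. Section IV treats the convex programs, and Section V proves the remaining general theorems. Section VI determines the capacity of calmodulin. Section VII lists what remains open.

## II. Preliminaries and the Channel Model

### A. Notation and Definitions

Logarithms are natural. Distributions on states are row vectors, functions of the state are column vectors, and $\mathbf 1$ is the all-ones column. We write $d(a,b)=a\ln(a/b)-a+b$. The symbols $K$ and $O(\cdot)$ denote constants that depend only on the channel, unless the context fixes further parameters.

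### B. The Markov Jump Channel

Let $\mathcal Y$ be the finite vertex set of a strongly connected directed graph, and let $\mathcal X$ be a finite set of input letters. Each $x\in\mathcal X$ specifies a generator $Q(x)$, whose off-diagonal entries $q_{ij}(x)$ are positive on the edges and zero elsewhere. We also allow mixtures of letters. For a probability vector $u$ on $\mathcal X$, put $Q(u)=\sum_xu(x)Q(x)$.

A *waveform* is a measurable mixture-valued function $u_t$, $t\in[0,T]$. It drives a Markov chain $Y_t$ whose law obeys the master equation
$$\dot\rho_t=\rho_tQ(u_t).\tag{1}$$
The path law from initial state $y$ is $P^u_y$, and $\Phi^u$ is the transition matrix over the whole interval.

A code assigns a waveform to each message. The chain starts in a known state $y_0$, and the decoder observes its entire path $Y$. The capacity, in nats per unit time, is denoted by $C$. It is denoted by $C_{\rm fb}$ when the input may depend on the past of $Y$. Our codes use only $\mathcal X$-valued step waveforms, so allowing mixtures does not change either capacity.

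A *receptor* is the mass-action model of [3]:
$$Q(x)=A+xB,\qquad x\in[L,H],\quad 0<L<H.\tag{2}$$
Here $A$ and $B\ne0$ are generators with no edge in common. This is the case $\mathcal X=\{L,H\}$, with each mixture identified with its mean. The edges of $B$ are called *sensitive*. We put $k_i=-B_{ii}$, and call state $i$ sensitive if $k_i>0$.

### C. Preliminary on Path Divergences

Let $D_i(u\|v)=\sum_jd(q_{ij}(u),q_{ij}(v))$, summed over the edges leaving $i$. We use two standard facts on jump processes [14].

First, for predictable inputs $u$ and $v$,
$$D(P^u_y\|P^v_y)=\mathbb E^u\int_0^TD_{Y_t}(u_t\|v_t)\,dt,\tag{3}$$
and $T$ may be replaced by a bounded stopping time. Second, a random input $U$ produces the output law $P_Y=P_y^{\hat U}$, where $\hat U_t=\mathbb E[U_t\mid Y_{[0,t)}]$.

Random inputs will take finitely many values. We write $I_y(U)=I(U;Y\mid Y_0=y)$. For any reference input $v$,
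$$I_y(U)=\mathbb E\,D(P^U_y\|P^v_y)-D(P_Y\|P^v_y).\tag{4}$$

The rates on edges are bounded above and below. Hence there is $\delta>0$ such that, under every waveform, all transition probabilities over a unit interval are at least $\delta$. In particular, two solutions of (1) with the same waveform approach each other at a uniform exponential rate.

### D. A Lower Bound From I.I.D. Inputs

Fix a mixture $p$, and let $\pi_p$ be the stationary law of $Q(p)$. Define the vector $c_p(u)$ and the reward $W_y(u)$ by
$$c_p(u)_i=\sum_xu(x)D_i(x\|p),\qquad W_y(u)=\int_0^T\rho_tc_p(u_t)\,dt,$$
where $\rho$ solves (1) from state $y$. By (3) and the convexity of $d$,
$$D(P^u_y\|P^p_y)\le W_y(u),\tag{5}$$
with equality for $\mathcal X$-valued waveforms. The next two lemmas are proved in Appendices A and B.

**Lemma 1.** Let $U$ be a random input on $[0,\tau]$, and let $\mu$ be the stationary law of $\mathbb E\,\Phi^U$. Then $\tau C\ge\sum_y\mu(y)I_y(U)$. The same bound holds for $C_{\rm fb}$ when the law of $U$ may depend on $y$.

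**Lemma 2.** On an interval of length $\Delta\le1$, the following estimates hold uniformly in $p$, $i$ and $j$.

1. If the waveform $u$ has average $\bar u$, then $\Phi^u=I+\Delta Q(\bar u)+O(\Delta^2)$ and $W_i(u)=\Delta c_p(\bar u)_i+O(\Delta^2)$.
2. For a constant letter $x$, $D(\Phi^x(i,\cdot)\|\Phi^p(i,\cdot))\ge\Delta c_p(x)_i-K\Delta^2$.
3. $|\ln(\Phi^x(i,j)/\Phi^p(i,j))|$ is at most $K\Delta$ if $i=j$, and at most $K$ otherwise.
4. If a constant letter $X$ is drawn from $p$, then $D(P_Y\|P^p_i)=O(\Delta^2)$ and $I_i(X)=\Delta c_p(p)_i+O(\Delta^2)$.

Apply Lemma 1 to the input in part 4, with $\tau=\Delta\to0$. This gives
$$C\ge C_{\rm iid}\triangleq\max_pR(p),\qquad R(p)\triangleq\pi_pc_p(p).$$

For a receptor, let $\kappa(z)=\pi_zk$ and
$$J(z)=\frac{(H-z)L\ln L+(z-L)H\ln H}{H-L}-z\ln z .$$
Then $c_z(u)=\ell_z(u)k$, where $\ell_z(u)=J(z)+J'(z)(u-z)$ is the tangent to $J$ at $z$. Therefore
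$$C_{\rm iid}=\max_{z\in[L,H]}\kappa(z)J(z),\tag{6}$$
which is the i.i.d. rate of [3]. Since $J(L)=J(H)=0$, every maximizer is interior.

## III. Main Results

The first two theorems apply to every Markov jump channel. Let $\tau/\Delta$ be an integer. Let $C(\tau,\Delta)$ be the capacity of the following discrete memoryless channel: the input is a sequence of $\tau/\Delta$ letters, each held for time $\Delta$, and the output is $(Y_\Delta,Y_{2\Delta},\dots,Y_\tau)$, with $Y_0=y_0$.

**Theorem 1 (Convex Approximation).** There is a constant $K$, computable from the rates, such that for $\tau\ge1$ and $\tau\Delta\le1$,
$$\left|C-\frac{C(\tau,\Delta)}{\tau}\right|\le K\left(\frac1\tau+\sqrt{\tau\Delta}\right).$$
In particular, $C$ is within $2K/N$ of $C(N,N^{-3})/N$ for every integer $N\ge1$.

The proof is in Section IV. We next characterize when the single-letter rate $R(p)$ is the capacity. Let $h$ solve the Poisson equation $Q(p)h=R(p)\mathbf 1-c_p(p)$, and put
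$$\gamma_p(u)=c_p(u)+Q(u)h-R(p)\mathbf 1 .$$
This vector is affine in $u$ and vanishes at $u=p$.

**Theorem 2 (Exact Criterion).** $C=R(p)$ if and only if, for every $T$ and every waveform $u$, the solution of (1) with $\rho_0=\pi_p$ satisfies
$$\int_0^T\rho_t\,\gamma_p(u_t)\,dt\le0.\tag{7}$$

The proof is in Section V-A. Condition (7) says that (1) is passive with supply rate $-\rho\gamma_p(u)$.

**Remark 1.** Consider $N$ copies of a channel with a common input, all observed. Both $R$ and the left side of (7) are multiplied by $N$. Hence $C=C_{\rm iid}$ implies that the population has capacity exactly $NC_{\rm iid}$.

We now specialize to receptors. For $z>0$, define
$$\sigma=\frac{\kappa'(z)}{\kappa(z)},\qquad Q(z)h_z=\kappa(z)\mathbf 1-k,\qquad g_z=Bh_z-\sigma k.\tag{8}$$
The vector $g_z$ does not depend on $L$ and $H$, and Section V-B shows that $\pi_zg_z=0$. At a maximizer of (6) we have $J'/J=-\sigma$, so $\gamma_z(u)=J(z)(u-z)g_z$. The criterion becomes
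$$\int_0^T(u_t-z)\,\rho_tg_z\,dt\le0.\tag{9}$$
For $\omega\ge0$, define
$$G_z(\omega)=\operatorname{Re}\big[\pi_zB\,(\mathrm i\omega I-Q(z))^{-1}g_z\big],\qquad \Lambda_z=\pi_zBQ(z)g_z .$$
The inverse acts on row vectors with zero sum. Note that $\omega^2G_z(\omega)\to-\Lambda_z$ as $\omega\to\infty$.

**Theorem 3 (Finite-Dimensional Tests).** Consider a receptor, and let $z$ maximize (6).

1. If $C=C_{\rm iid}$, then $G_z(\omega)\le0$ for all $\omega\ge0$, and $\Lambda_z\ge0$. Moreover,
$$G_z(0)=-\tfrac12\kappa(z)^2\,(1/\kappa)''(z).\tag{10}$$
2. $C=C_{\rm iid}$ if some symmetric matrix $P$ satisfies, for all zero-sum rows $\nu$ and for $x\in\{L,H\}$,
$$\pi_zBP\nu^{\mathsf T}=-\nu g_z,\qquad \nu Q(x)P\nu^{\mathsf T}\le0.\tag{11}$$
3. Fix $A$, $B$ and $z_0>0$. If $G_{z_0}(\omega)<0$ for all $\omega\ge0$ and $\Lambda_{z_0}>0$, then $C=C_{\rm iid}$ for every range $[L,H]$ in a sufficiently small neighborhood of $z_0$. If $G_{z_0}(\omega)>0$ for some $\omega$, then $C>C_{\rm iid}$ for every such range.

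The proof is in Section V-B. The function $1/\kappa$ is concentration divided by binding flux, the Hanes plot of enzyme kinetics. By (10), i.i.d. inputs can be optimal only where this plot has nonnegative curvature.

The next theorem shows when the feedback bound is tight. Call a receptor *linked* if its sensitive states, together with the insensitive edges between them, form a connected undirected graph. For $v\in[L,H]^{\mathcal Y}$, let $\pi_v$ be the stationary law when input $v_i$ is applied in state $i$.

**Theorem 4 (Feedback).** For every receptor,
$$C_{\rm fb}=\max_v\sum_i\pi_v(i)\,k_iJ(v_i).\tag{12}$$
Let $z$ maximize (6). If $g_z=0$, then $C_{\rm iid}=C=C_{\rm fb}$. If $g_z\ne0$ and the receptor is linked, then $C<C_{\rm fb}$.

Formula (12) is the continuous-time form of the result of [6]; compare [2], [15]. The strict inequality is the new part, and the proof is in Section V-C. If only one state is sensitive, then $\pi_zg_z=0$ forces $g_z=0$. This gives the continuous-time counterparts of the theorems of [1] and [3].

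An *$n$-site receptor* has states $0,\dots,n$. It binds, $j\to j+1$, at rate $k_jx$, and it unbinds, $j\to j-1$, at rate $\beta_j$. We set $k_n=\beta_0=0$. Such a receptor is linked. For $n=2$, define
$$\chi=\frac{k_1}{k_0}+\frac{\beta_1}{\beta_2},$$
which equals 1 for two independent identical sites.

**Theorem 5 (Cooperativity).**

1. Let $n=2$. If $\chi=1$, then $C_{\rm iid}=C=C_{\rm fb}$. If $\chi<1$, then $C_{\rm iid}<C<C_{\rm fb}$. If $\chi>1$, then $C<C_{\rm fb}$, and $C=C_{\rm iid}$ whenever
$$\beta_2+2k_1x\le2\beta_1+k_0x\quad\text{for }x\in\{L,H\}.\tag{13}$$
For $\chi>1$, a necessary condition for $C=C_{\rm iid}$ is that every maximizer $z$ of (6) satisfy
$$k_1z\,(\beta_2+k_0z+k_1z)\le(\beta_1+k_0z)^2.\tag{14}$$
2. Let $n\ge2$ and $k_j=(n-j)\alpha$. If $j\mapsto\beta_j$ is convex and not linear, then $C_{\rm iid}<C<C_{\rm fb}$.
3. Let $n\ge2$, $k_j=(n-j)\alpha$ and $\beta_j=\beta j+\varepsilon\zeta_j$, where $\zeta$ is concave and not linear, with $\zeta_0=0$. Fix $z_0>0$. For every sufficiently small $\varepsilon>0$, we have $C=C_{\rm iid}<C_{\rm fb}$ for all ranges in a sufficiently small neighborhood of $z_0$.

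The proof is in Section V-D. For two sites with equal binding constants, that is $k_0=2k_1$, part 1 is a complete classification:
$$C=C_{\rm iid}\iff\beta_2\le2\beta_1,\qquad\text{for every range }[L,H].$$

The cooperative example of [2] has $k_0=k_1=1$, $\beta_1=\beta_2=20$ and $[L,H]=[1,10]$. It has $\chi=2$ and satisfies (13), so its capacity is (6).

**Theorem 6 (Calmodulin).** For the calmodulin model of [3], with the rates and concentration range given there, $C=C_{\rm iid}<C_{\rm fb}$.

The proof is in Section VI. Table I compares these results with earlier ones. Our entries are numerical evaluations of (6).

**Table I.** Capacity without feedback, in nats per second.

| Receptor | Earlier bounds | This work |
|---|---|---|
| Cooperative pair of [2] | $C_{\rm iid}\le C\le C_{\rm fb}\approx2.1026$ | $C=C_{\rm iid}\approx2.1002$ |
| Calmodulin [3] | $C\ge C_{\rm iid}$ | $C=C_{\rm iid}\approx202.1$ |

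## IV. Convex Optimization Formulation

Let $F^{\mathbf x}$ be the law of the sampled output $Z=(Y_\Delta,\dots,Y_\tau)$ under the letter sequence $\mathbf x$. Then
$$C(\tau,\Delta)=\max_{\lambda}\ \Big[H\Big(\sum_{\mathbf x}\lambda(\mathbf x)F^{\mathbf x}\Big)-\sum_{\mathbf x}\lambda(\mathbf x)H(F^{\mathbf x})\Big],$$
where $\lambda$ ranges over a finite simplex and $H(\cdot)$ is entropy. The objective is concave. To compare this program with $C$, we need the following lemma, proved in Appendix C.

**Lemma 3.** For every random input $U$ of any duration, and all states $y,y'$, we have $|I_y(U)-I_{y'}(U)|\le K$.

*Proof of Theorem 1.* Lemmas 1 and 3, with data processing, give $\tau C\ge C(\tau,\Delta)-K$.

For the converse, split a code into blocks of length $\tau$. Given the past output, each block has a known initial state and some random input. The chain rule, Fano's inequality and Lemma 3 therefore give
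$$\tau C\le\sup_UI_{y_0}(U)+K,$$
where the supremum is over inputs on $[0,\tau]$. It remains to show that
$$I_{y_0}(U)\le C(\tau,\Delta)+K\tau\sqrt{\tau\Delta}.$$

Given $U$, draw letters $X_l$ independently, where the law of $X_l$ is the average of $U$ over the $l$th cell of length $\Delta$. Let $F$, $F'$ and $F_0$ be the laws of $Z$ under $U$, under $\mathbf X=(X_l)$, and under a fixed constant mixture $p$, respectively.

Conditionally on $U$, the first two sampled processes are Markov chains. By part 1 of Lemma 2, their transition matrices differ by $O(\Delta^2)$. Their conditional laws are thus within $O(\tau\Delta)$ in $\ell_1$, and so are $F$ and $F'$. We obtain
$$\begin{aligned}
I_{y_0}(U)&\overset{(a)}\le\mathbb E\,W_{y_0}(U)-D(F\|F_0)\\
&\overset{(b)}\le\mathbb E\sum_l\Delta\,c_p(X_l)_{Z_{l-1}}-D(F\|F_0)+K\tau^2\Delta\\
&\overset{(c)}\le\mathbb E\,D(F^{\mathbf X}\|F_0)-D(F\|F_0)+K\tau^2\Delta\\
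&=I(\mathbf X;Z)+D(F'\|F_0)-D(F\|F_0)+K\tau^2\Delta .
\end{aligned}$$
From the second line on, $Z$ is driven by $\mathbf X$ and $Z_0=y_0$. Step (a) uses (4), (5) and data processing. Step (b) uses part 1 of Lemma 2, the $\ell_1$ bound, and the conditional independence of $X_l$ and $Z_{l-1}$ given $U$. Step (c) is part 2 of Lemma 2 and the chain rule.

Put $f=\ln(F'/F_0)$. By part 3 of Lemma 2, $|f|\le K(\tau+N_Z)$, where $N_Z$ counts the changes of state in $Z$. Under both $F$ and $F'$, this count is dominated by a Poisson variable with mean $O(\tau)$. Since $D(F\|F')\ge0$, the Cauchy–Schwarz inequality gives
$$D(F'\|F_0)-D(F\|F_0)\le\sum(F'-F)f\le\|F'-F\|_1^{1/2}\Big(\sum(F+F')f^2\Big)^{1/2}\le K\tau\sqrt{\tau\Delta}.$$
Finally, $\tau^2\Delta\le\tau\sqrt{\tau\Delta}$. Every constant above is obtained effectively from the graph and from upper and lower bounds on the rates. ∎

## V. Proofs of Main Results

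### A. Proof of Theorem 2 – The Exact Criterion

Write $R=R(p)$. Let $\Gamma_y(u)$ be the integral in (7) when the chain starts from $y$. The integral in (7) itself is then $\Gamma(u)=\sum_y\pi_p(y)\Gamma_y(u)$. Since $\frac d{dt}\rho_th=\rho_tQ(u_t)h$,
$$W_y(u)=TR+h_y-(\Phi^uh)_y+\Gamma_y(u).\tag{15}$$

*Step 1: Sufficiency.* Assume (7). Exponential forgetting gives $\Gamma_{y_0}(u)\le\Gamma(u)+K\le K$. By (4), (5) and (15), every code conveys at most $TR+K$ nats. Fano's inequality yields $C\le R$, and $C\ge R$ was shown in Section II-D.

*Step 2: Necessity.* Suppose that $\Gamma(u)>0$ for some $u$ and $T$. By time sharing within short cells, $u$ is a weak limit of $\mathcal X$-valued step waveforms. Along such a sequence the solutions of (1) converge uniformly, and $\gamma_p$ is affine. Hence $\Gamma(w)>0$ for some $\mathcal X$-valued step waveform $w$.

Let $X^\Delta$ consist of i.i.d. letters with law $p$, on cells of length $\Delta$ in $[0,T]$. By part 4 of Lemma 2, the chain rule and Pinsker's inequality, its output law tends to $P^p_y$ in total variation as $\Delta\to0$. Moreover, $I_y(X^\Delta)\to W_y(p)$.

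Let $S$ be Bernoulli($\varepsilon$). Put $U=w$ if $S=1$, and $U=X^\Delta$ otherwise. Then
$$\begin{aligned}
\lim_{\Delta\to0}I_y(U)&\overset{(a)}=(1-\varepsilon)W_y(p)+\lim_{\Delta\to0}I(S;Y)\\
&\overset{(b)}=(1-\varepsilon)W_y(p)+\varepsilon W_y(w)-D\big((1-\varepsilon)P^p_y+\varepsilon P^w_y\,\big\|\,P^p_y\big)\\
&\overset{(c)}\ge(1-\varepsilon)W_y(p)+\varepsilon W_y(w)-\varepsilon^2\chi^2(P^w_y\|P^p_y).
\end{aligned}$$
Step (a) is the chain rule. Step (b) uses the continuity of $I(S;Y)$ in total variation, then (4) and equality in (5). Step (c) bounds relative entropy by the $\chi^2$ divergence. The latter is finite, because the likelihood ratio is at most exponential in the number of jumps.

Let $\mu_\varepsilon$ be the stationary law of $(1-\varepsilon)\Phi^p+\varepsilon\Phi^w$. Apply Lemma 1, let $\Delta\to0$, and substitute (15). The terms containing $h$ cancel by stationarity, and $\Gamma_y(p)=0$. Thus
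$$TC\ge TR+\varepsilon\sum_y\mu_\varepsilon(y)\Gamma_y(w)-O(\varepsilon^2).$$
Since $\mu_\varepsilon\to\pi_p$ as $\varepsilon\to0$, we conclude that $C>R$. ∎

### B. Proof of Theorem 3 – The Finite-Dimensional Tests

We drop the subscript $z$. For a constant input $u$, we have $(u-z)\pi_uBh=-\pi_uQ(z)h=\kappa(u)-\kappa(z)$. Therefore
$$(u-z)\,\pi_ug=\kappa(u)\big[1-\sigma(u-z)\big]-\kappa(z).\tag{16}$$
Differentiating once at $u=z$ gives $\pi g=0$. Differentiating twice gives $\pi'g=\kappa''/2-\kappa'^2/\kappa$, where $\pi'=d\pi_u/du$ at $u=z$. Since $\pi'Q(z)=-\pi B$, we have $G(0)=\pi'g$, which proves (10).

Put $\nu_t=\rho_t-\pi$. Then $\nu_0=0$, $\rho_tg=\nu_tg$, and
$$\dot\nu=\nu Q(u)+(u-z)\pi B.\tag{17}$$

*Part 1.* Take $u_t=z+\varepsilon\cos\omega t$ with $\omega>0$. This is admissible for small $\varepsilon$. By exponential forgetting, $\nu_t=O(\varepsilon)$ uniformly in $t$, and replacing $Q(u)$ by $Q(z)$ in (17) changes $\nu_t$ by $O(\varepsilon^2)$. The long-run average of $(u_t-z)\nu_tg$ is therefore $\frac12\varepsilon^2G(\omega)+O(\varepsilon^3)$. So (9) forces $G(\omega)\le0$. Now let $\omega\to0$ and $\omega\to\infty$.

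*Part 2.* Let $V(\nu)=\frac12\nu P\nu^{\mathsf T}$. Along $\dot\nu=\nu Q(L)$, this function is nonincreasing and tends to zero, so $V\ge0$. The inequality in (11) is affine in $x$, so it holds on $[L,H]$. Along (17) we get $\dot V\le-(u-z)\nu g$. Integration gives (9).

*Part 3.* Every maximizer lies in $[L,H]$, and hence is close to $z_0$. The second claim thus follows from part 1 by continuity.

For the first claim, we use the Meyer–Kalman–Yakubovich lemma [16, Th. 3.5.2 and Lemma 3.5.4] in the following form. Let $F$ be a Hurwitz matrix, and let $Z(s)=c^{\mathsf T}(sI-F)^{-1}b$. Suppose that $\operatorname{Re}Z(\mathrm i\omega)>0$ for all real $\omega$, and that $\lim_{\omega\to\infty}\omega^2\operatorname{Re}Z(\mathrm i\omega)>0$. Then there is $P\succ0$ with $F^{\mathsf T}P+PF\prec0$ and $Pb=c$.

Choose coordinates on the zero-sum vectors. Let $F$, $b$ and $c$ represent the map $\nu\mapsto\nu Q(z_0)$, the vector $\pi_{z_0}B$, and the functional $\nu\mapsto-\nu g_{z_0}$. Then $\operatorname{Re}Z(\mathrm i\omega)=-G_{z_0}(|\omega|)$, so the lemma provides $P$. Also $b\ne0$.

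For $z$ near $z_0$, let $b_z,c_z$ be the corresponding vectors. Put $e=c_z-Pb_z$ and
$$P_z=P+\frac{eb_z^{\mathsf T}+b_ze^{\mathsf T}}{|b_z|^2}-\frac{(b_z^{\mathsf T}e)\,b_zb_z^{\mathsf T}}{|b_z|^4}.$$
Then $P_zb_z=c_z$, and $P_z\to P$ as $z\to z_0$. The strict Lyapunov inequality persists for all $x$ and $z$ near $z_0$. Hence (11) holds. ∎

### C. Proof of Theorem 4 – Feedback

Let $R^*$ be the right side of (12), and let $v$ attain it. Lemma 1 and part 4 of Lemma 2, with letters of mean $v_y$ in state $y$, show that $C_{\rm fb}\ge R^*$.

*Step 1: The converse.* Let $h$ solve the Poisson equation $k_iJ(v_i)+(Q(v_i)h)_i=R^*$, $i\in\mathcal Y$. For each $i$, the concave function $x\mapsto k_iJ(x)+(Q(x)h)_i$ is maximized over $[L,H]$ at $v_i$. Otherwise, changing $v_i$ alone would raise the objective in (12) by the excess times the new stationary probability of $i$. Its tangent at $v_i$ is therefore at most $R^*$ on $[L,H]$:
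$$k_i\ell_{v_i}(x)+(Q(x)h)_i\le R^*.\tag{18}$$

Let $P^v$ be the path law under the input $v_{Y_{t-}}$. We have $d(x,v_i)\le\ell_{v_i}(x)$ on $[L,H]$. Combining (3), (4), (18) and Dynkin's formula shows that every feedback code, with message $M$, satisfies
$$I(M;Y)+D(P_Y\|P^v)\le TR^*+K.\tag{19}$$
This proves (12).

For the constant policy $z$, the left side of (18) equals $C_{\rm iid}+J(z)(x-z)(g_z)_i$. If $g_z=0$, the same argument gives $C_{\rm fb}\le C_{\rm iid}$. Conversely, if $R^*=C_{\rm iid}$, then the constant policy is optimal and satisfies (18). Since $z$ is interior, this forces $g_z=0$.

*Step 2: The strict gap.* Let $g_z\ne0$. Then $R^*>C_{\rm iid}$, so $v$ is not constant on the sensitive states. As the receptor is linked, some insensitive edge $i\to j$ joins sensitive states with $\theta=|v_i-v_j|>0$.

For a code without feedback, (3) gives
$$D(P_Y\|P^v)=\int_0^T\mathbb E\big[k_{Y_t}\,d(\hat U_t,v_{Y_t})\big]\,dt.\tag{20}$$
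Choose $s>0$ so that $H(e^{\xi}-1)\le\theta/4$, where $\xi=s(H-L)\max_lk_l$. For $t\ge1+s$, the event $Y_{t-s}=i$ has probability at least $\delta$. Condition on a past that ends in this state, and let $\tilde U$ be the conditional mean of $U_t$.

Consider two continuations on $[t-s,t)$: no jump, or a single jump to $j$. Each has conditional probability at least a positive constant. In both, the likelihood depends on the codeword only through $\exp(-\int k_Yu)$. This factor varies between codewords by at most $e^\xi$, so $|\hat U_t-\tilde U|\le\theta/4$ in both cases.

Now $\tilde U$ is at distance at least $\theta/2$ from $v_i$ or from $v_j$. On the corresponding continuation, $|\hat U_t-v_{Y_t}|\ge\theta/4$. The integrand in (20) is thus bounded below by a positive constant that is independent of $t$ and of the code. By (19), $C<C_{\rm fb}$. ∎

### D. Proof of Theorem 5 – Cooperativity

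Let $z$ maximize (6). We begin with $n=2$, which takes three steps.

*Step 1: The sign of $g$.* Put $r=\rho(1)/\rho(0)$ and $\theta=k_0z/\beta_1$. Since $g_2=0$ and $\pi g=0$, we have $g=(g_0/\theta)(\theta,-1,0)^{\mathsf T}$. Hence
$$\rho g=-\frac{g_0}{\theta}\,\rho(0)\,(r-\theta).\tag{21}$$
Under $\pi_u$ we have $r=k_0u/\beta_1$, so $G(0)=\pi'g=-g_0\pi(0)/z$. On the other hand, polynomial division gives
$$\frac1{\kappa(u)}=\frac{1+\frac{k_0u}{\beta_1}+\frac{k_0k_1u^2}{\beta_1\beta_2}}{k_0\big(1+\frac{k_1u}{\beta_1}\big)}=(\text{affine in }u)+\frac{\chi-1}{k_1\big(1+\frac{k_1u}{\beta_1}\big)}.$$
By (10), $g_0$ has the sign of $\chi-1$. Theorems 3 and 4 now settle the cases $\chi\le1$, and give $C<C_{\rm fb}$ for $\chi>1$. Direct multiplication yields
$$\Lambda_z=\frac{g_0\pi(0)}z\Big[(\beta_1+k_0z)^2-k_1z(\beta_2+k_0z+k_1z)\Big],$$
which proves the necessity of (14).

*Step 2: An invariant rectangle.* Assume $\chi>1$ and (13). We use coordinates in which the input enters only one equation, as in Goh's transformation [17]. Put $r_x=k_0x/\beta_1$ and $\lambda=k_1\beta_1/(k_0\beta_2)$, and define
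$$a(r)=1+\Big(1-\frac{k_1}{k_0}\Big)r,\qquad m(r)=\exp\int_0^r\frac{ds}{a(s)},\qquad e(r)=\frac{1+r+\lambda r^2}{m(r)}.$$
By (13), $\beta_1a(r_H)\ge(\beta_2+k_0H)/2>0$. So $a>0$ on $[0,r_H]$.

Let $\eta=1/(\rho(0)m(r))$ and $E=\beta_2m(r)(\eta-e(r))$. Then $E=\beta_2(\rho(2)/\rho(0)-\lambda r^2)$, and (1) becomes
$$\dot r=E+a(r)(k_0u-\beta_1r),\qquad \dot\eta=-\frac{\eta E}{a(r)}.\tag{22}$$
Differentiation gives
$$a(r_x)\,m(r_x)\,e'(r_x)=\frac{\lambda r_x}{\beta_1}\big[2\beta_1-\beta_2+(k_0-2k_1)x\big].$$
The bracket is affine in $x$ and is nonnegative at $L$ and $H$. It is not identically zero, since $\chi\ne1$. Thus $e$ is strictly increasing on $[r_L,r_H]$.

Consider the rectangle $[r_L,r_H]\times[e(r_L),e(r_H)]$. On the side $r=r_H$ we have $E\le0$ and $k_0u\le\beta_1r$, so $\dot r\le0$. On the side $\eta=e(r_H)$ we have $E\ge0$, so $\dot\eta\le0$. The opposite inequalities hold on the other two sides. The rectangle is therefore invariant under every waveform. It contains the initial point $(\theta,e(\theta))$.

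*Step 3: The storage function.* On the rectangle, define
$$\psi(r)=\int_\theta^r\frac{s-\theta}{a(s)m(s)}\,ds,\qquad \Psi(r)=\int_\theta^r\frac{ds}{m(s)},$$
$$V(r,\eta)=\frac{\psi(r)}\eta+\int_{e(\theta)}^\eta\frac{\Psi(e^{-1}(s))}{s^2}\,ds.$$
Both terms of $V$ are nonnegative, and both vanish at the initial point. Differentiating shows that $\Psi=\psi+(r-\theta)/m$. Using this identity and (22),
$$\dot V=k_0(u-z)\rho(0)(r-\theta)-\beta_1\rho(0)(r-\theta)^2+\frac{E}{a(r)\eta}\big[\Psi(r)-\Psi(e^{-1}(\eta))\big].$$
The sign of $E$ is that of $e^{-1}(\eta)-r$, and $\Psi$ is increasing. The last term is therefore nonpositive. Integrating gives
$$\int_0^T(u-z)\rho(0)(r-\theta)\,dt\ge0.$$
By (21) and $g_0>0$, this is (9). Part 1 follows.

*Part 2.* Let $Y\sim\pi_z$. Flux balance gives $u\kappa(u)=\sum_j\pi_u(j)\beta_j$. So the right side of (16) equals $\pi_uw-\kappa(z)$, where
$$w_j=(1+\sigma z)k_j-\sigma\beta_j .$$
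Also $\pi_u(j)\propto\pi_z(j)(u/z)^j$. The mean of $\pi_u$ thus increases strictly with $u$, so $\sigma<0$.

The first derivative of $\pi_uw$ in $\ln u$ at $u=z$ is $\operatorname{Cov}(w_Y,Y)$, which vanishes by (16). The second derivative is then $\operatorname{Cov}(w_Y,(Y-\mathbb EY)^2)=\mathbb E[w_Y\Pi(Y)]$, where $\Pi$ is the monic quadratic orthogonal to all affine functions under $\pi_z$. Since $k_j$ is affine in $j$,
$$G_z(0)=\frac{|\sigma|}{2z^2}\,\mathbb E[\beta_Y\Pi(Y)].\tag{23}$$

The polynomial $\Pi$ has two distinct zeros in $(0,n)$. Extend $\beta$ piecewise linearly, and let $\ell$ be the affine function that agrees with it at these zeros. If $\beta$ is convex, then $(\beta_j-\ell(j))\Pi(j)\ge0$ for all $j$. Equality for all $j$ would make $\beta$ linear. Hence $G_z(0)>0$, and Theorems 3 and 4 apply.

*Part 3.* We work at $z_0$, where the derivation of (23) is equally valid. At $\varepsilon=0$, the function $h$ in (8) is affine in $j$. So $g$ is a multiple of $k$, and $\pi g=0$ gives $g=0$. Thus $g=\varepsilon g^{(1)}+O(\varepsilon^2)$.

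At $\varepsilon=0$, the row $(\pi B)_j=\pi(j)(\beta j/z_0-k_j)$ is $\pi$ times a centered affine function. By reversibility, it is a left eigenvector of $Q(z_0)$ with eigenvalue $-\lambda_0=-(\beta+\alpha z_0)$. The quantity $(1+\omega^2)\operatorname{Re}(\mathrm i\omega I-Q)^{-1}$ depends smoothly on $\varepsilon$, uniformly in $\omega$. Consequently, uniformly in $\omega$,
$$(1+\omega^2)\,G(\omega)=\varepsilon\,\frac{(1+\omega^2)\lambda_0}{\lambda_0^2+\omega^2}\,(\pi Bg^{(1)})\big|_{\varepsilon=0}+O(\varepsilon^2).$$
Apply (23) and the sign argument of part 2 to the convex function $-\zeta$. This shows that the coefficient of $\varepsilon$ is negative at $\omega=0$. It is then negative and bounded away from zero for all $\omega$. Part 3 of Theorem 3 and Theorem 4 complete the proof. ∎

## VI. Capacity of Calmodulin

We now prove Theorem 6. The model of [3], based on [18], consists of two lobes, N and C. Each is a two-site receptor, and the lobes are independent given the calcium concentration $x\in[0.1,1]$, measured in μM. With time in seconds, the rate constants $(k_0,k_1,\beta_1,\beta_2)$ are
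$$\text{N: }(770,\ 32000,\ 160000,\ 22000),\qquad\text{C: }(84,\ 25,\ 2600,\ 6.5).$$
Hence $J(z)=\frac{\ln10}9(z-1)-z\ln z$ and $\kappa=\kappa_N+\kappa_C$, where
$$\kappa_N(z)=\frac{770+154z}{1+0.0048125z+0.007z^2},\qquad \kappa_C(z)=\frac{84(1+z/104)}{1+\frac{21}{650}z+\frac{21}{169}z^2}.$$

*Step 1: Locating the maximizer.* On $[0.1,1]$, bounding numerators and denominators gives
$$\kappa_N\in[776,924],\quad\kappa_N'\in[134,150],\quad\kappa_C\in[72,85],\quad\kappa_C'\in[-24,-2].$$
So $\sigma\in[0.10,0.18]$. A maximizer of (6) satisfies $-J'/J=\sigma$. The function $-J'/J$ is increasing, is below $0.05$ at $0.48$, and is above $0.23$ at $0.5$. Hence $z\in(0.48,0.5)$.

*Step 2: Reduction to the lobes.* The vector $g$ is a sum $g^N+g^C$ of functions of the two lobes. For a lobe with mean sensitivity $\kappa_*$, the Poisson equations at states 0 and 2 give
$$g_0=\frac{\kappa_*-k_0}z-\sigma k_0,\qquad g_1=-k_1\Big(\frac{\kappa_*}{\beta_2}+\sigma\Big),\qquad g_2=0.$$
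For N, we find $g_0\in[7,71]$ and $g_1\le-4420$. For C, we find $g_0\in[-22.1,-15]$ and $g_1\in[-316,-312]$. In both lobes $g_0-g_1>0$. Since $g\ne0$ and the receptor is linked, Theorem 4 gives $C<C_{\rm fb}$.

Within a lobe, let $y_j=\rho(j)-\pi(j)$, and put
$$\alpha=\frac{g_0}{g_0-g_1},\qquad\vartheta=\frac{k_1z}{\beta_1-k_1z},\qquad s_1=y_1+\alpha y_2,\qquad s_2=y_2-\vartheta y_1.$$
Because $\pi g=0$, the quantity $\rho g$ is the sum over the lobes of $-(g_0-g_1)s_1$. To prove (9), it suffices to show that $\int_0^T(u-z)s_1\,dt\ge0$ in each lobe.

*Step 3: A quadratic storage function.* Equation (17) gives
$$\dot s_1=c_1y_1+c_2y_2+b\,(u-z),\qquad\dot s_2=d_1y_1+d_2y_2,$$
where $b=\pi(0)k_0(1-k_1z/\beta_1)(1+\alpha\vartheta)>0$ and
$$\begin{aligned}
c_1&=-\beta_1-(k_0+k_1-\alpha k_1)u,&c_2&=(1-\alpha)\beta_2-k_0u,\\
d_1&=k_1u+\vartheta\big(\beta_1+(k_0+k_1)u\big),&d_2&=-\beta_2-\vartheta(\beta_2-k_0u).
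\end{aligned}$$
For $V=\frac12(s_1^2+\mu s_2^2)$, we obtain
$$\dot V=b(u-z)s_1-A_{11}y_1^2+A_{12}y_1y_2-A_{22}y_2^2,$$
with
$$A_{11}=\mu\vartheta d_1-c_1,\qquad A_{22}=-\alpha c_2-\mu d_2,\qquad A_{12}=c_2+\alpha c_1+\mu d_1-\mu\vartheta d_2.$$
Table II bounds these quantities for all $u\in[0.1,1]$. Each row follows by interval arithmetic from the preceding rows and from Steps 1 and 2.

**Table II.** Bounds for the two lobes.

| | N lobe ($\mu=1$) | C lobe ($\mu=8$) |
|---|---|---|
| $\alpha$ | $[0,\ 0.016]$ | $[-0.077,\ -0.049]$ |
| $\vartheta$ | $[0.106,\ 0.112]$ | $[0.0046,\ 0.0049]$ |
| $c_1$ | $[-192770,\ -163200]$ | $[-2711,\ -2610]$ |
| $c_2$ | $[20800,\ 22000]$ | $[-78,\ -1]$ |
| $d_1$ | $[20500,\ 53600]$ | $[14,\ 39]$ |
| $d_2$ | $[-24500,\ -24200]$ | $[-6.5,\ -6.1]$ |
| $A_{11}$ | $\ge163200$ | $\ge2610$ |
| $A_{22}$ | $\ge23800$ | $\ge42$ |
| $\lvert A_{12}\rvert$ | $\le78400$ | $\le521$ |

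In both lobes $A_{12}^2<4A_{11}A_{22}$, so $\dot V\le b(u-z)s_1$. Since $V\ge0$ and $V$ vanishes initially, (9) holds. Theorem 2 gives $C=C_{\rm iid}$. ∎

Numerically, the maximum in (6) occurs at $z\approx0.490$ μM, where $\kappa\approx922.8$ and $J\approx0.21905$. The capacity is therefore about $202.1$ nats per second. By Remark 1, $N$ calmodulin molecules sharing one input have exactly $N$ times this capacity.

## VII. Conclusion

The capacity of every finite Markov jump channel is computable by convex optimization, and it equals the single-letter i.i.d. rate exactly when the master equation is passive. This criterion gives exact capacities for cooperative receptors and for calmodulin, where feedback strictly helps and the earlier converse cannot be tight.

Some questions remain. When passivity fails, we have no closed form, and the programs of Theorem 1 are exponentially large. For two-site receptors with $\chi>1$ that satisfy (14) but not (13), we have no algebraic criterion in general. We have not decided whether i.i.d. inputs are optimal for the acetylcholine model of [3]. Our results also assume that all states are observed and that the input bandwidth is unlimited.

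## Appendix A: Proof of Lemma 1

Draw each codeword as a sequence of independent copies of $U$. The states at the block boundaries form a Markov chain with the positive transition matrix $\mathbb E\,\Phi^U$.

Each input block is independent of the past. The information density is therefore a sum of single-block information densities, each conditioned on the initial state of its block. Each term is bounded in absolute value by a constant times $\tau$ plus the number of jumps in that block. By the ergodic theorem, their average tends to $\sum_y\mu(y)I_y(U)$. Random coding with threshold decoding gives the claim.

With feedback, let each block of a codeword list one waveform for every state, and transmit the one indexed by the current state. The same argument applies. ∎

## Appendix B: Proof of Lemma 2

Part 1 follows by integrating (1) over the cell.

For part 2, merge all outcomes other than the out-neighbors of $i$ into a single outcome. This can only reduce the divergence. An out-neighbor $j$ has probability $\Delta q_{ij}+O(\Delta^2)$. Expanding the logarithms gives $\Delta D_i(x\|p)+O(\Delta^2)$.

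For part 3, the diagonal entries are $e^{O(\Delta)}$. Each off-diagonal entry lies between two constant multiples of $\Delta^{\operatorname{dist}(i,j)}$, where $\operatorname{dist}$ is the distance in the directed graph.

For part 4, consider the likelihood ratio of $\sum_xp(x)P^x_i$ to $P^p_i$. Since the rates are affine in the input, this ratio is $1+O(\Delta^2)$ on the path with no jump. It is $1+O(\Delta)$ on paths with one jump, which have probability $O(\Delta)$. On paths with $N\ge2$ jumps, its logarithm is $O(N)$, and $\mathbb E[N;N\ge2]=O(\Delta^2)$. The divergence is therefore $O(\Delta^2)$. The formula for $I_i(X)$ follows from (4), equality in (5), and part 1. ∎

## Appendix C: Proof of Lemma 3

Given $U$, run independent chains $Y''$ from $y$ and $Y'$ from $y'$. Let $S$ be their first meeting time, truncated at $T$. From any pair of states, they meet within one unit of time with probability at least $\delta^2$. Hence $\mathbb ES\le\delta^{-2}$.

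Let $Y$ follow $Y''$ until time $S$, and $Y'$ afterwards. By the strong Markov property, $Y$ has conditional law $P^U_y$. Therefore
$$I_y(U)\le I_{y'}(U)+I\big(U;Y''_{[0,S]}\,\big|\,Y'\big).$$
Given $Y'$, the time $S$ is a stopping time for $Y''$. Bound the last term by using, as the reference law, the stopped chain with a constant input $p$. By (3), that term is at most $\mathbb ES\cdot\max_{i,u}D_i(u\|p)\le K$. Exchanging $y$ and $y'$ completes the proof. ∎
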